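\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newcommand{\is}{\approx}
\newcommand{\ov}{\overline}
\newcommand{\cj}[2]{{}^{#1}#2}

\title{The equational theory of epigroups is decidable in randomized linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Zhil'tsov, epigroups and finite epigroups satisfy the same identities in multiplication and pseudoinversion, and the set of these identities is decidable. We show that it can be decided in linear time by a randomized algorithm and in nearly quadratic time by a deterministic one. If the two sides of an identity are given by a circuit, the problem is $\mathsf P$-complete.
\end{abstract}

\section{Introduction}

An \emph{epigroup} is a semigroup in which each element $x$ has a power lying in a subgroup. If $e$ is the identity element of that subgroup, then $xe$ is invertible in the maximal subgroup at $e$. Its inverse $\ov x$ is the \emph{pseudoinverse} of $x$. Finite semigroups are epigroups, and there $\ov x$ is usually written $x^{\omega-1}$. Full matrix semigroups over fields are epigroups too, with $\ov x$ the Drazin inverse. We write $\mathfrak E$ for the class of all epigroups and $\mathfrak E_{fin}$ for the class of finite ones, both with multiplication and pseudoinversion as operations.

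The study of the identities of $\mathfrak E$ was proposed by Shevrin, see~\cite{Shevrin}. Recognizing the identities of $\mathfrak E_{fin}$ is known in finite semigroup theory as the $\kappa$-word problem over all finite semigroups. The following result was announced by Zhil'tsov~\cite{Zh} and proved by Mikhailova~\cite{Mi}. The statements about $\mathfrak E_{fin}$ were proved independently by Costa~\cite{Costa}.

\begin{Theorem}\label{thm:known}
The classes $\mathfrak E$ and $\mathfrak E_{fin}$ have the same equational theory. It is decidable, and it has an explicit infinite basis but no finite one.
\end{Theorem}

The algorithms of~\cite{Costa,Mi} rewrite terms into normal forms, by a recursion that copies subterms at each level of nesting. As far as we know, no polynomial bound has been established for them or for the problem itself. We strengthen the decidability statement as follows.

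The \emph{length} of a term or an identity is the number of occurrences of letters and bars in it. A \emph{circuit} of size $n$ is a list of $n$ terms, each specified as a letter, a product of two earlier terms, or the pseudoinverse of an earlier term. Time is measured on a random access machine with $O(\log n)$-bit cells, one input symbol per cell, the letters being numbered by integers up to $n$.

\begin{Theorem}\label{thm:main}
Consider the problem of deciding whether an identity holds in $\mathfrak E$, or equivalently in $\mathfrak E_{fin}$.
\begin{itemize}
\item[\rm(a)] For identities of length $n$, a randomized algorithm solves it in time $O(n)$ with error probability at most $1/n$.
\item[\rm(b)] For identities of length $n$, a deterministic algorithm solves it in time $O(n^2\log^2n)$.
\item[\rm(c)] For identities between two members of a given circuit, it is $\mathsf P$-complete under logspace reductions.
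\end{itemize}
\end{Theorem}

The bound in (a) is optimal, since a constant fraction of the input must be read to distinguish $a^m\is a^m$ from the identities that differ from it in one letter. We do not know whether linear time can be achieved deterministically. From Theorem~\ref{thm:known} we use only the coincidence of the two theories.

Section~\ref{sec:runs} deals with long periodic factors of ordinary words. In Section~\ref{sec:normal} we attach to each term an enormous ordinary word, which is a complete invariant, and find how this word behaves under the two operations. Section~\ref{sec:recomp} gives the deterministic algorithm. In Section~\ref{sec:proof} we compute a fingerprint of the invariant in linear time and prove the hardness statement.

The closest earlier work on complexity concerns finite aperiodic semigroups. For them decidability was proved by McCammond~\cite{McC} and an exponential bound by Huschenbett and Kufleitner~\cite{HK}. As reported in~\cite{GS}, the latter authors also announced a polynomial bound, based on a theorem of Lohrey and Mathissen~\cite{LM}. That approach identifies $x^\omega$ with $x^{\omega+1}$, so it does not decide the identities of $\mathfrak E_{fin}$. For $\mathcal R$-trivial semigroups there is a fast algorithm of Almeida and Zeitoun~\cite{AZ}.

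Several of our tools are borrowed. Replacing $\omega$ by large integers is central to~\cite{McC,Mi}, and doing so level by level underlies the test languages of~\cite{ACZ,Costa}. Our use of a free group with several scales of length is close to the treatment of Lyndon's exponential group in~\cite{MRS}. The fingerprints are those of Karp and Rabin~\cite{KR}. Section~\ref{sec:recomp} adapts Je\.z's recompression~\cite{Jez}; for circuits without bars, polynomial time is Plandowski's theorem~\cite{Pl}.

\section{Runs in ordinary words}\label{sec:runs}

\subsection{Basic definitions}

We write $s\equiv t$ if $s\is t$ holds in $\mathfrak E_{fin}$. A \emph{word} is an element of the free monoid $A^*$. For a term $s$, let $s^{(k)}$ be the word obtained by reading each $\ov x$ as $x^{k-1}$. A finite semigroup $S$ satisfies $\ov x=x^{k-1}$ whenever $(|S|+1)!$ divides $k$. Consequently:
\begin{quote}
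$(*)$\quad $s\equiv t$ if and only if each regular language contains both or neither of $s^{(k)}$, $t^{(k)}$ for all sufficiently large factorials $k$.
\end{quote}

Fix an identity $u\is v$ of length $n$. For an integer parameter $\nu$, put
\[
K_0=1,\qquad B_j=\nu K_{j-1},\qquad K_j=(B_j!)^2,
\]
and let $k$ be any positive multiple of $K_n$. These numbers occur in the proofs only, and no algorithm computes them. We always assume that $\nu$ is sufficiently large in terms of the identity. A length or distance is \emph{$j$-short} if it is at most $CK_{j-1}$, where $C$ may depend on the identity but not on $\nu$ or $k$. Thus $j$-short quantities are negligible compared with $B_j$, and $B_j$ is negligible compared with $K_j$.

Let $G$ be the free group on $A$. Its element is $j$-short if its reduced length is. We write $\cj gf$ for $gfg^{-1}$ and apply this notation to lists entrywise. The Cayley graph of $G$ is a tree with directed edges $x\to xa$, $a\in A$. All \emph{paths} are directed, and a word $w$ is identified with the path from $1$ to $w$.

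\subsection{Runs and loops}

A \emph{$j$-run} of a finite or infinite path is a maximal subpath that has length at least $K_j/2$ and a period at most $B_j$. By the Fine--Wilf theorem, if two subpaths with periods $d,d'$ share $d+d'$ edges, their union has period $\gcd(d,d')$. Hence different $j$-runs with periods $d,d'\le B_j$ share fewer than $d+d'$ edges, and the $j$-runs are linearly ordered along the path.

Continue a $j$-run periodically in both directions. Take a vertex $x$ on the resulting line, and let $r$ be the word of length $K_j$ read along the line from $x$. We call $xrx^{-1}\in G$ the \emph{loop} of the run. It does not depend on $x$, because the period divides $K_j$. The line is the \emph{axis} of the loop, that is, the unique line of the tree that it translates. A run is the intersection of the path with the axis of its loop, so different $j$-runs of a path have different loops.

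Define $\rho_j\colon A^*\to A^*$ as follows. In each $j$-run, skip the first $K_j/4$ letters, cut the rest into consecutive blocks of length $K_j$, and delete every block that is followed by at least $K_j/4$ letters of the run. A finite transducer with bounded lookahead can do this, so preimages of regular languages under $\rho_j$ are regular.

A \emph{$j$-decomposition} of a word $w$ is an equality in $G$ of the form
\begin{equation}\label{eq:dec}
w=y_0r_1^{l_1}y_1\cdots r_m^{l_m}y_m,\qquad m\ge0,\quad l_i\ge1,
\end{equation}
where the $y_i\in G$ are $j$-short, each $r_i$ is a word of length $K_j$ that is a power of a $j$-short word, and
\begin{equation}\label{eq:sep}
r_iy_i\ne y_ir_{i+1}\qquad(1\le i<m).
\end{equation}
No upper bound is imposed on $m$ or the $l_i$.

\begin{Lemma}\label{lem:dec}
Given \eqref{eq:dec}, put $x_i=y_0r_1^{l_1}\cdots r_{i-1}^{l_{i-1}}y_{i-1}$. Then $w$ has exactly $m$ $j$-runs. The $i$th one has loop $\cj{x_i}{r_i}$, and its ends are at $j$-short distances from $x_i$ and $x_ir_i^{l_i}$. Moreover, $\rho_j(w)=y_0r_1y_1\cdots r_my_m$.
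\end{Lemma}

\begin{proof}
Each cancellation in \eqref{eq:dec} consumes a negative letter of some $y_i$, and these letters can cancel only $j$-short parts of the adjacent powers. Hence $w$ contains the path from $x_i$ to $x_ir_i^{l_i}$ with $j$-short pieces removed at its ends. Call this segment $I_i$. The parts of $w$ before, between and after the $I_i$ are $j$-short.

The segment $I_i$ lies in a $j$-run $R_i$ with loop $\cj{x_i}{r_i}$. Condition \eqref{eq:sep} says that consecutive loops differ. So $R_i\ne R_{i+1}$, and their overlap is $j$-short because their periods are. This locates the ends of $R_i$. Any $j$-run shares at least $2B_j$ edges with some $I_i$ and therefore equals $R_i$. Finally, $\rho_j$ deletes $l_i-1$ blocks from $R_i$, and deleting a block multiplies the word on the left by the inverse of the loop. Treating $R_m,\dots,R_1$ in this order gives the formula.
\end{proof}

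\section{Normal words}\label{sec:normal}

\subsection{Overview}

For a term $s$, put $s_0=s^{(k)}$ and $s_j=\rho_j(s_{j-1})$. We call $N(s)=s_n$ the \emph{normal word} of $s$. Products are bracketed from the left, so in every subterm $st$ the factor $t$ is a letter or a pseudoinverse. We prove two statements.

\begin{Proposition}\label{prop:dec}
For every subterm $s$ of $u$ or $v$ and every $1\le j\le n$, the word $s_{j-1}$ has a $j$-decomposition. There is a number $h(s)$, not exceeding the number of bars in $s$, such that $m\ge1$ in this decomposition exactly when $j\le h(s)$.
\end{Proposition}

\begin{Proposition}\label{prop:crit}
For all sufficiently large $\nu$, we have $u\equiv v$ if and only if $N(u)=N(v)$.
\end{Proposition}

Proposition~\ref{prop:dec} is clear for letters, with $h=0$. Lemmas~\ref{lem:prod} and~\ref{lem:inv} below are its induction steps.

Suppose it holds for $s$. We call $h(s)$ the \emph{height} of $s$, and note that $s_j=N(s)$ for $j\ge h(s)$. Let $E_j(s)$ be the list of loops of the $j$-runs of $s_j$, and let $P_j(s)=\cj{s_j^{-1}}{E_j(s)}$. Thus $P_j(s)$ is the same list for the path with label $s_j$ that \emph{ends} at $1$. For $1\le j\le h(s)$, let $q_j(s)$ be the first entry of $E_j(s)$ and $p_j(s)$ the last entry of $P_j(s)$. If \eqref{eq:dec} is the decomposition of $s_{j-1}$, Lemma~\ref{lem:dec} gives
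\[
q_j(s)=y_0r_1y_0^{-1},\qquad p_j(s)=y_m^{-1}r_my_m .
\]

\subsection{Products}

The \emph{cascade} of a pair $(s,t)$ is the sequence $g_0=1,g_1,\dots,g_n=g$ in $G$ defined as follows. There is a \emph{merge at level $j$} if
\[
j\le\min\{h(s),h(t)\}\quad\text{and}\quad\cj{g_{j-1}}{q_j(t)}=p_j(s).
\]
In this case $g_j=p_j(s)^{-1}g_{j-1}$; otherwise $g_j=g_{j-1}$. Observe that $g_{j-1}$ is $j$-short.

\begin{Lemma}\label{lem:prod}
If Proposition~\ref{prop:dec} holds for $s$ and $t$, it holds for $st$ with $h(st)=\max\{h(s),h(t)\}$, and $(st)_j=s_jg_jt_j$ for all $j$. The list $E_j(st)$ is $E_j(s)$ followed by $\cj{s_jg_j}{E_j(t)}$, except that for a merge at level $j$ the two middle entries coincide and are written once.
\end{Lemma}

\begin{proof}
Assume $(st)_{j-1}=s_{j-1}g_{j-1}t_{j-1}$. Substitute the $j$-decompositions of the two factors, marking the second by primes. The element $y=y_mg_{j-1}y'_0$ at the junction is $j$-short. Condition \eqref{eq:sep} can fail only there, and it fails precisely when $r_my=yr'_1$, that is, when there is a merge. Without a merge, Lemma~\ref{lem:dec} gives the claims at level $j$.

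With a merge, replace $r_m^{l_m}y(r'_1)^{l'_1}y'_1$ by the equal element $r_m^{l_m+l'_1}(yy'_1)$. We obtain a $j$-decomposition, because $r_myy'_1=yr'_1y'_1\ne yy'_1r'_2$ if $r_2'$ is present. By Lemma~\ref{lem:dec}, $(st)_j$ results from $s_jg_{j-1}t_j$ by removing the factor $r_m$, so it equals $s_jp_j(s)^{-1}g_{j-1}t_j$. The list of loops is read off from the same decomposition.
\end{proof}

In particular, $N(st)=N(s)\,g\,N(t)$, and for $1\le j\le h(st)$
\begin{equation}\label{eq:qp}
\begin{aligned}
q_j(st)&=\begin{cases}q_j(s)&\text{if }j\le h(s),\\ \cj{N(s)g}{q_j(t)}&\text{otherwise,}\end{cases}\\
p_j(st)&=\begin{cases}p_j(t)&\text{if }j\le h(t),\\ \cj{(gN(t))^{-1}}{p_j(s)}&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}

\subsection{Pseudoinverses}

Let $h=h(s)$, let $(g_j)$ be the cascade of $(s,s)$, and put $\tau=N(s)g$. We say that $s$ \emph{collapses} if $h\ge1$, there is a merge at level $h$, and $E_h(s)$ has just one entry.

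\begin{Lemma}\label{lem:inv}
If Proposition~\ref{prop:dec} holds for $s$, it holds for $\ov s$. Moreover:
\begin{itemize}
\item[\rm(a)] If $s$ collapses, then $h(\ov s)=h$ and $N(\ov s)=\tau^{-2}N(s)$.
\item[\rm(b)] Otherwise $h(\ov s)=h+1$, the loop $q=q_{h+1}(\ov s)$ is the positive power of $\tau$ with exponent sum $K_{h+1}$, and
\[
N(\ov s)=q\tau^{-2}N(s),\qquad p_{h+1}(\ov s)=\cj{N(s)^{-1}}{q}.
\]
If $h\ge1$, the loops of the $h$-runs of the axis of $q$ are, in order,
$\dots,\cj{\tau^{-1}}E,E,\cj\tau E,\dots$, where $E$ is $E_h(s)$ with its first entry omitted if there is a merge at level $h$.
\end{itemize}
In both cases $E_{h(\ov s)}(\ov s)$ has one entry. For $1\le j\le h$ we have $q_j(\ov s)=q_j(s)$, and $P_j(\ov s)$ ends with $P_j(s)$.
\end{Lemma}

\begin{proof}
The formula
\begin{equation}\label{eq:power}
(\ov s)_j=(s_jg_j)^{k-2}s_j
\end{equation}
holds for $j=0$. Let $1\le j\le h$ and assume it for $j-1$. Suppose that there is no merge at level $j$, or that $E_j(s)$ has at least two entries. Then the argument of Lemma~\ref{lem:prod} applies separately at each of the $k-2$ junctions, and each new $y_i$ is a product of at most four $j$-short elements. We get a $j$-decomposition of $(\ov s)_{j-1}$ and formula \eqref{eq:power}. The list $E_j(\ov s)$ consists of the conjugates of $E_j(s)$ by $(s_jg_j)^i$, $0\le i\le k-2$, with merged entries written once. This gives the claims about $q_j$ and $P_j$.

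If $E_j(s)$ has one entry, then $s_j$ is $(j+1)$-short, and so $j=h$. Hence the only step not yet covered is $j=h$ for a collapsing $s$.

(a) Write $s_{h-1}=f^ly$, where $f=q_h(s)$ and $y=y_0y_1$. Then $N(s)=fy$ and $p_h(s)=y^{-1}fy$. It follows that $\tau=yg_{h-1}$ is $h$-short, and the merge means that $\tau$ commutes with $f$. As $G$ is free, $\tau=\pi^a$ and $f=\pi^b$ for some $\pi\in G$ and $b>0$. Comparing exponent sums, we see that $b$ divides $K_h$ and $|a|\le b/2$. Therefore $\tau^k=f^{l'}$ with $|l'|\le k/2$, and
\[
(\ov s)_{h-1}=(f^l\tau)^{k-2}f^ly=f^{\,l(k-1)+l'}\tau^{-2}y .
\]
The exponent is positive, so this gives an $h$-decomposition with $m=1$. By Lemma~\ref{lem:dec}, $(\ov s)_h=f\tau^{-2}y=\tau^{-2}N(s)$, and $q_h$, $p_h$ are unchanged. This word is $(h+1)$-short, so $h(\ov s)=h$.

(b) Now $(\ov s)_h=\tau^{k-2}N(s)$, where $\tau$ and $N(s)$ are $(h+1)$-short. This word has at least $k-1$ $h$-runs, or at least $k-1$ letters if $h=0$, so $\tau\ne1$. Write $\tau=yry^{-1}$ without cancellation, with $r$ cyclically reduced. If $r$ had a negative letter, $N(s)$ could not cancel all its $k-2$ copies. Thus $r$ is a non-empty $(h+1)$-short word, and $|r|$ divides $K_{h+1}$.

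Put $q=\tau^{K_{h+1}/|r|}$. Then $(\ov s)_h=q^l\tau^{-2}N(s)$ with $l=k|r|/K_{h+1}$, which gives an $(h+1)$-decomposition with $m=1$. Lemma~\ref{lem:dec} yields $(\ov s)_{h+1}=q\tau^{-2}N(s)$ and the values of $q_{h+1}$, $p_{h+1}$. This word is $(h+2)$-short, so $h(\ov s)=h+1$.

Finally, the path $(\ov s)_h$ follows the axis of $q$ except for $(h+1)$-short pieces at its ends. Its $h$-runs far from the ends are therefore consecutive $h$-runs of the axis. Their loops were listed above, and $\tau$ translates the axis. The last claim follows.
\end{proof}

\begin{Example}\rm
Let $r=a^{K_1-1}b$, $M=K_2/K_1$ and $w=\ov{\ov ab}$. Then $N(w)=r^{M-1}$. For $s=w\ov a$ and $t=aw$, the word $N(s)N(t)=r^{M-1}a^{K_1}r^{M-1}$ has a $1$-run of length $2K_1-1$. Shortening it creates the $2$-run $r^{2M-2}$, which is shortened in turn. There are merges at levels $1$ and $2$, and $N(st)=r^{M-2}=N(ww)$.
\end{Example}

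\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Lemmas~\ref{lem:prod} and~\ref{lem:inv} determine $h$, $N$, $q_j$, $p_j$ and $E_h$ by a recursion that does not involve $k$. So $N(u)$ and $N(v)$ do not depend on $k$. The regular language $(\rho_n\cdots\rho_1)^{-1}(N(u))$ contains $u^{(k)}$ for all multiples $k$ of $K_n$. If $u\equiv v$, then by $(*)$ it contains $v^{(k)}$ for some such $k$, whence $N(v)=N(u)$.

Conversely, let $u\is v$ fail in a finite semigroup $S$. For large $\nu$, each deletion made by $\rho_j$ replaces a factor $x^{a+b}$ by $x^a$, where $a\ge|S|$ and $b=K_j/|x|$ is divisible by $\nu!$. This preserves values in $S$. So $N(u)$ and $N(v)$ take the same values in $S$ as $u$ and $v$ respectively, and they differ.
\end{proof}

\subsection{Predicting merges}

Computing the cascade of $(s,s)$ level by level for every bar would take quadratic time. To avoid this, we show that a merge at level $j$ imposes a second condition on $g_{j-1}$.

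Let $2\le j\le h(s)$. By the recursion, $q_j(s)$ and $p_j(s)$ are conjugate to loops created in Lemma~\ref{lem:inv}(b). Hence the loops of the $(j-1)$-runs of the axis of $p_j(s)$ form a two-sided infinite sequence $(c_i)_{i\in\mathbb Z}$. We call $c_1,c_2,\dots$ a \emph{$j$-stream} of $s$ if the numbering has the following property: for some $i\ge0$ not exceeding the length of $s$, the loop $c_{-i}$ stands $i$ places before the last entry of $P_{j-1}(s)$.

Lemmas~\ref{lem:prod} and~\ref{lem:inv} provide streams for all subterms:
\begin{itemize}
\item[(S1)] A $j$-stream of $s$ is a $j$-stream of $\ov s$, and a $j$-stream of $t$ is a $j$-stream of $st$.
\item[(S2)] Let $h(t)<j\le h(s)$. Conjugate a $j$-stream of $s$ by $(gN(t))^{-1}$, and drop its first member if $j-1=h(t)$ and there is no merge at level $j-1$. The result is a $j$-stream of $st$.
\item[(S3)] In Lemma~\ref{lem:inv}(b) with $h\ge1$, conjugating $E,\cj\tau E,\cj{\tau^2}E,\dots$ by $N(s)^{-1}\tau$ gives an $(h+1)$-stream of $\ov s$.
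\end{itemize}
Indeed, in (S1) the loop $p_j$ is unchanged and $P_{j-1}$ is only extended to the left. In (S2) both are conjugated by $(gN(t))^{-1}$. Since $t$ is a letter or a pseudoinverse, $P_{j-1}$ gains one entry on the right in the indicated case and none otherwise. In (S3) take $i=0$.

\begin{Lemma}\label{lem:predict}
Let $c_1,c_2,\dots$ be a $j$-stream of $s$. If the cascade of $(s,s)$ has a merge at level $j$, then $\cj{g_{j-1}}{q_{j-1}(s)}\in\{p_{j-1}(s),c_1\}$.
\end{Lemma}

\begin{proof}
Put $f=\cj{g_{j-1}}{q_{j-1}(s)}$. If there is a merge at level $j-1$, then $f=p_{j-1}(s)$. Suppose there is none, and let $\Gamma$ be the path with label $(ss)_{j-1}$ that starts at $s_{j-1}^{-1}$. By Lemma~\ref{lem:prod}, the loops of its $(j-1)$-runs are the entries of $P_{j-1}(s)$, then $f$, and so on. Thus $\Gamma$ has $i+2\le n+2$ consecutive $(j-1)$-runs of which the first has loop $c_{-i}$ and the last has loop $f$. By Lemma~\ref{lem:dec}, they all lie within a $j$-short distance of the vertex $1$.

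Let \eqref{eq:dec} be the $j$-decomposition of $s_{j-1}$. Because of the merge at level $j$, the path $\Gamma$ has a $j$-run with loop $p_j(s)$ whose ends are at $j$-short distances from $y_m^{-1}r_m^{-l_m}$ and $y_m^{-1}r_m^{l_1}$. This run passes through $y_m^{-1}$ and extends at least $K_j/2$ edges on each side. So it contains our $i+2$ runs in its interior, and they are consecutive $(j-1)$-runs of the axis of $p_j(s)$. The first has loop $c_{-i}$, so the last has loop $c_1$.
\end{proof}

\section{Recompression}\label{sec:recomp}

\subsection{Overview}

This section uses nothing from the preceding ones except $(*)$.

\begin{Proposition}\label{prop:det}
For members $u,v$ of a circuit of size $n$, one can decide whether $u\equiv v$ with $O(n^2\log^2n)$ deterministic operations on $O(n)$-bit integers. If each member of the circuit is used at most once, $O(\log n)$-bit integers suffice.
\end{Proposition}

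An \emph{exponent} is a positive integer $q$ or an expression $\omega+q$ with $q\in\mathbb Z$; in both cases $q$ is its \emph{integer part}. Exponents are added and multiplied by adding and multiplying their integer parts, and the result contains $\omega$ if an operand does. We allow powers with such exponents in terms, and form $s^{(k)}$ by replacing $\omega$ with $k$. Criterion $(*)$ remains valid, and $x^fx^{f'}\equiv x^{f+f'}$, $(x^f)^{f'}\equiv x^{ff'}$.

A \emph{grammar} is a sequence of rules, one for each \emph{variable} $X$, of the forms
\[
X\to V\qquad\text{and}\qquad X\to V(UV)^{\omega+q}.
\]
Here $U$ is a word, and $V$ is a non-empty string of letters and earlier variables with at most two occurrences of variables. In a rule of the first form $U$ is regarded as empty. There are also two \emph{outputs}, strings of the same kind as $V$, which define the current terms $u,v$. The \emph{size} is the total length of all these strings. A circuit becomes a grammar of size $O(n)$ if we write $\ov Y$ as $Y(Y)^{\omega-2}$.

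Let $V=xV'$, where $x$ is a letter or a power of a letter. To \emph{pop $x$ on the left}, replace $X$ by $xX$ in later rules and outputs, replace $V$ by $V'$, and, in the second form, replace $U$ by $Ux$. If $V$ becomes empty in the first form, erase $X$ everywhere. If it becomes empty in the second form, rewrite the resulting $U^{\omega+q}$ as $U(U)^{\omega+q-1}$, so that the old $U$ is the new $V$. Popping on the right is symmetric. Popping changes neither $u^{(k)}$ nor $v^{(k)}$.

A \emph{seam} is a place between two letters of $u^{(k)}$ or $v^{(k)}$ where a copy of the expansion of some $V$ begins or ends. Two adjacent letters not separated by a seam are written together in one $U$, one $V$, or one output.

\subsection{Two transformations}

\emph{The block step.} Treat powers $a^f$ as single symbols, and always combine adjacent powers of the same letter within a string. Process the rules in order.
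\begin{itemize}
\item If a rule contains no variable and only powers of one letter $a$, evaluate it as a power of $a$, substitute this power for $X$, and delete the rule.
\item Otherwise, if $V$ is a single power, first pop it, so that the new $V$ contains two different letters. Then pop the first power of $V$ on the left and the last one on the right.
\end{itemize}
By induction, each surviving variable is flanked by powers, and each copy of its $V$ has neighbouring letters different from its own first and last letter respectively. So the procedure is well defined, and in the end every seam separates two different letters. Now replace each symbol $a^f$ by a new letter $[a,f]$.

\emph{The pair step} for a partition $A=A_1\sqcup A_2$. Process the rules in order. If $V$ begins with a letter of $A_2$, pop it on the left. If $V$ then ends with a letter of $A_1$, pop it on the right. By induction, every seam has a letter of $A_2$ before it or a letter of $A_1$ after it, so no factor from $A_1A_2$ crosses a seam. Now replace each occurrence of $ab\in A_1A_2$ in the grammar by a new letter $[ab]$.

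\begin{Lemma}\label{lem:steps}
If either step turns $u,v$ into $u',v'$, then $u\equiv v$ if and only if $u'\equiv v'$.
\end{Lemma}

\begin{proof}
The substitution $[a,f]\mapsto a^f$, or $[ab]\mapsto ab$, sends $u',v'$ to terms equivalent to $u,v$. This proves sufficiency. For necessity, by $(*)$ it is enough to find a finite transducer that sends $u^{(k)},v^{(k)}$ to $(u')^{(k)},(v')^{(k)}$ for all large factorials $k$. For the pair step, it replaces all factors from $A_1A_2$.

For the block step, take $M$ greater than twice the absolute values of the integer parts of all $f$ that occur. Replace a maximal block $a^l$ by $[a,l]$ if $l<M$. Otherwise replace it by $[a,\omega+q]$, where $q$ is the residue of $l$ modulo $M$ with $-M/2<q\le M/2$. The statements about seams show that both transducers act as required.
\end{proof}

\subsection{The running time}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
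After a block step, adjacent letters are different. Given any collection of occurrences of adjacent pairs, a random partition puts a quarter of them into $A_1A_2$ on average. Placing the letters one at a time, without decreasing the conditional expectation, finds a partition that does at least as well. The occurrences in $A_1A_2$ do not overlap, and the pair step compresses all of them.

A \emph{round} consists of a block step, a pair step chosen for all adjacent pairs of letters in the strings of the grammar, another block step, and a pair step chosen for the adjacent pairs in the word $UV$ of the first rule. Each step adds $O(n)$ symbols by popping, and the number of adjacent pairs differs from the size by $O(n)$. So a round turns size $S$ into at most $\frac34S+O(n)$, and the size stays $O(n)$. A round takes $O(n\log n)$ operations, including the sorting needed to renumber the letters.

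The first rule contains no variables, and its length $\ell=|UV|$ never increases. Each round deletes this rule or multiplies $\ell-1$ by at most $3/4$, and if $\ell=1$ the next block step deletes it. Thus all rules disappear within $O(n\log n)$ rounds. The outputs are then ordinary words. By Lemma~\ref{lem:steps} and $(*)$, they are equal exactly when the original identity holds.

It remains to bound the integers. The number $q$ in a rule changes by $O(1)$ per step, and it equals $-2$ as long as the rule contains a variable. In a block step, let $w(X)$ bound the absolute values of the integer parts of the powers that $X$ passes to later rules. If the rule starts the step without variables, $w(X)=n^{O(1)}$. Otherwise $w(X)\le O(n)+\sum w(Y)$, summed over the occurrences of variables $Y$ in $V$. Indeed, a combined power in $V$ receives at most one contribution from each occurrence. Moreover, if $V$ and $U$ are powers of one letter with integer parts $f_V$ and $f_U=O(n)$, then $V(UV)^{\omega-2}$ has integer part $-f_V-2f_U$. Hence all integers are at most $2^nn^{O(1)}$ in absolute value, and at most $n^{O(1)}$ if no variable is used twice.
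\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\subsection{From loops to points}

We return to the notation of Section~\ref{sec:normal}. Let $\mathbb F$ be a prime field with more than $n$ elements, and let $z$ be an indeterminate. Map $G$ to the group of invertible affine maps of $\mathbb F(z)$ by sending the $i$th letter $a_i$ to $\xi\mapsto i+z\xi$. The word $a_{i_0}\cdots a_{i_{l-1}}$ goes to
\[
\xi\mapsto i_0+i_1z+\dots+i_{l-1}z^{l-1}+z^l\xi,
\]
so different words have different images. The loop of a $j$-run goes to a map with ratio $z_j=z^{K_j}$. This map is determined by its unique fixed point, which we call the \emph{centre} of the loop. Conjugating a loop by $g$ moves its centre by the image of $g$.

\begin{Lemma}\label{lem:centre}
{\rm(i)} For $j\le\min\{h(s),h(t)\}$, the cascade of $(s,t)$ has a merge at level $j$ if and only if $\cj{g_{j-1}}{q_j(t)}$ and $p_j(s)$ have the same centre.

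{\rm(ii)} For $2\le j\le h(s)$, the centres of $q_j(s)$ and $q_{j-1}(s)$ differ.
\end{Lemma}

\begin{proof}
For a run of a word $w$, expand the centre as a power series in $z$. Its coefficients spell the infinite word that follows $w$ into the run and then stays on the axis.

(i) If there is no merge, the conjugates of the two elements by $s_{j-1}$ are the loops of two different $j$-runs of $(st)_{j-1}$. The corresponding infinite words differ at the letter just after the first run. The converse is trivial.

(ii) The series for $q_{j-1}(s)$ eventually has a period at most $B_{j-1}$. The series for $q_j(s)$ does not, since its axis has more than one $(j-1)$-run.
\end{proof}

From now on $N$, $g_j$, $\tau$ denote affine maps, while $q_j$, $p_j$ and the entries of lists and streams denote centres. Fix $s$, and omit it from the notation. Let $H_j$ be the map $\xi\mapsto p_j+z_j(\xi-p_j)$, and let $D_j$ be the set of invertible affine maps $\gamma$ with $\gamma(q_j)=p_j$. Put
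\[
\Phi_j(\gamma)=\begin{cases}H_j^{-1}\gamma&\text{if }\gamma\in D_j,\\ \gamma&\text{otherwise.}\end{cases}
\]
Then $\Phi_j$ permutes $D_j$, and by Lemma~\ref{lem:centre}(i) the cascade of $(s,s)$ satisfies $g_j=\Phi_j(g_{j-1})$.

For $2\le j\le h$, let $c_1$ be the first member of the $j$-stream, and put
\[
C_j=\{\gamma\in D_j\mid \gamma(q_{j-1})\in\{p_{j-1},c_1\}\}.
\]
An affine map is determined by its values at two points. So by Lemma~\ref{lem:centre}(ii), the set $C_j$ has at most two elements and can be computed with $O(1)$ field operations. Extend the restriction of $\Phi_j$ to $C_j$ to a permutation $\Psi_j$ of the affine group that moves only elements of $C_j\cup\Phi_j(C_j)\subseteq D_j$.

If there is a merge at level $j$, then $g_{j-1}\in C_j$ by Lemma~\ref{lem:predict}. If there is none, then $g_{j-1}\notin D_j$. In both cases $g_j=\Psi_j(g_{j-1})$. Therefore, for $h\ge1$,
\begin{equation}\label{eq:lookup}
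g=\Psi(\Phi_1(1)),\qquad\text{where }\Psi=\Psi_h\circ\dots\circ\Psi_2 .
\end{equation}
Each factor $\Psi_j$ moves at most four elements. This allows us to keep the whole composite $\Psi$ in a table.

\subsection{The algorithm}

\begin{Proposition}\label{prop:linear}
Given $z_0=z,z_1,\dots,z_n$, the affine maps $N(u)$ and $N(v)$ can be computed in $O(n)$ steps, where a field operation, an equality test and a dictionary operation each count as one step.
\end{Proposition}

\begin{proof}
We process the subterms from the bottom up. The \emph{record} of a subterm contains $h$, $N$, the list $E_h$, and a linked list with $q_j$, $p_j$, the $j$-stream and $\Psi_j$ for each level at which they are defined. It also contains dictionaries for $\Psi$ and $\Psi^{-1}$, in which absent keys are fixed points. With these two dictionaries, $\Psi$ can be multiplied on either side by a permutation moving at most four elements in $O(1)$ steps.

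A stream is kept as a queue $(e_1,\dots,e_d)$ with two affine maps $\gamma,\tau$, and stands for
\[
\gamma(e_1),\dots,\gamma(e_d),\gamma\tau(e_1),\dots,\gamma\tau(e_d),\gamma\tau^2(e_1),\dots
\]
To move it by an affine map, change $\gamma$. To drop its first member, remove $e_1$ and append $\tau(e_1)$.

Finally, the record has two affine maps $\alpha,\beta$ serving as coordinate systems, initially the identity. We store $q_j$ as $\alpha^{-1}(q_j)$, and we store $p_j$ and the streams as their images under $\beta^{-1}$. Each argument or value $\gamma$ of the $\Psi_j$ and of $\Psi$ is stored as $\beta^{-1}\gamma\alpha$. Suppose that $q_j,q_{j-1}$ are moved by $\alpha'$ and that $p_j,p_{j-1},c_1$ are moved by $\beta'$. Then $C_j$ and $\Phi_j$ are transported by $\gamma\mapsto\beta'\gamma(\alpha')^{-1}$, and we may transport $\Psi_j$ likewise. So after replacing $\alpha,\beta$ by $\alpha'\alpha,\beta'\beta$, nothing stored at level $j$ has to be changed.

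\emph{Letters.} The record is made in $O(1)$ steps.

\emph{Pseudoinverses.} We reuse the record of $s$. Find $g$ by \eqref{eq:lookup}, or put $g=1$ if $h=0$. There is a merge at level $h\ge1$ exactly when $g\in D_h$, so we know whether $s$ collapses. If it does, only $N$ changes. Otherwise $q_{h+1}$ is the fixed point of $\tau$, and Lemma~\ref{lem:inv}(b) gives $N$, $p_{h+1}$ and $E_{h+1}$. If $h\ge1$, the list $E$ becomes the queue of the new stream by (S3), and we multiply $\Psi$ on the left by $\Psi_{h+1}$. The lower levels are unchanged. All this takes $O(1)$ steps.

\emph{Products.} Let $\mu=\min\{h(s),h(t)\}$. Compute the cascade of $(s,t)$ level by level, using Lemma~\ref{lem:centre}(i), and then compute $N(st)$. We reuse the record of $s$ if $h(s)\ge h(t)$, and the record of $t$ otherwise. First remove from $\Psi$ its factors $\Psi_j$ with $j\le\mu+1$, multiplying on the right by their inverses. Then apply \eqref{eq:qp}, (S1) and (S2) as follows.
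\begin{itemize}
\item If $h(s)\ge h(t)$, replace $\beta$ by $(gN(t))^{-1}\beta$. Copy $p_j$ and the streams for $j\le\mu$ from the record of $t$, converting the coordinates. Drop the first member of the $(\mu+1)$-stream if (S2) requires it.
\item If $h(s)<h(t)$, replace $\alpha$ by $N(s)g\alpha$. Copy $q_j$ for $j\le\mu$ from the record of $s$, converting the coordinates.
\end{itemize}
The stored levels $j\ge\mu+2$ are now correct. Recompute the removed $\Psi_j$ and multiply $\Psi$ by them on the right, in decreasing order of $j$. Since $t$ is a letter or a pseudoinverse, Lemma~\ref{lem:prod} shows that the new top list is either that of $s$ with at most one entry appended, or a list with one entry. The total is $O(1+\mu)$ steps.

Consider the sum of the heights of the records in use. It starts at $0$, grows by at most $1$ at each bar, and drops by $\mu$ at each product. So the sum of all the numbers $\mu$ is at most $n$.
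\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}, the task is to decide whether $u\equiv v$.

(a) Run the algorithm of Proposition~\ref{prop:linear} and compare $N(u)$ with $N(v)$. By Proposition~\ref{prop:crit}, the answer is correct when $z_j=z^{K_j}$ and $\nu$ is large. We show that it is correct with high probability when $z_0,\dots,z_n$ are independent random elements of $\mathbb F$.

Consider the \emph{generic run}, in which the $z_j$ are independent indeterminates $Z_j$ over $\mathbb F$. (Any run that attempts to divide by zero is stopped.) It produces $O(n)$ rational functions, among which we count $0$. Let $Q$ be the product of their reduced denominators and of the reduced numerators of their non-zero pairwise differences. The course of the algorithm, including its dictionary lookups, depends only on which values are equal. So at any point where $Q\ne0$, it follows the generic run. For large $\nu$, the substitution $Z_j=z^{K_j}$ sends different monomials of any fixed polynomial to different powers of $z$. Hence the generic run gives the correct answer. For the same reason, its records satisfy the recursions of Section~\ref{sec:normal} identically in the $Z_j$.

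We claim that $\deg Q\le n^c$ for an absolute constant $c$. The ratios of the maps $g_j$, $N$, $\tau$ are Laurent monomials. Measure such a monomial by the sum of the absolute values of its exponents. For $g_j$ this measure is at most $n$. The ratio of $N(st)$ is that of $N(s)gN(t)$. The ratio of $N(\ov s)$ is that of $N(s)^{-1}g^{-2}$, times at most one $Z_j$. So the measure is $O(n^2)$ for all maps $N$ and $\tau$. It is polynomial for the coordinate maps and the maps in streams, which are products of $O(n)$ maps $N$, $g$, $\tau$ and their inverses.

All these maps, and all stored points, can also be obtained directly from the recursions, without dictionaries, in polynomially many operations. Each operation is an addition, a subtraction, a multiplication by a monomial of polynomial measure, or a division by $1$ minus such a monomial (to find the fixed point of $\tau$). If we keep all values over a common denominator, each operation adds a polynomially bounded amount to the degrees. Thus all these values have polynomial degree. The remaining values, such as the entries of the $\Psi_j$, come from them by $O(1)$ field operations. This proves the claim.

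Sample $O(\log^2n)$ integers between $2n^{c+1}$ and $4n^{c+1}$ and test them for primality. This takes polylogarithmic time and finds a prime with probability at least $1-1/(2n)$. Let $\mathbb F$ have that order. By the Schwartz--Zippel lemma~\cite{Sch}, the non-zero polynomial $Q$ vanishes at a random point with probability at most $\deg Q/|\mathbb F|\le1/(2n)$.

Addition and multiplication in $\mathbb F$ take constant time. Inversion does too, after the following preprocessing, for which it is convenient to enlarge the field. Nothing above requires $\mathbb F$ to be prime, provided the letters are coded by distinct elements. So, instead of the prime just described, take a prime $\ell$ with $n<\ell\le2n$, found by the same sampling. Take also an irreducible polynomial over $\mathbb F_\ell$ of a fixed degree $d\ge c+2$, again by sampling in polylogarithmic time. Use enough samples to keep the total failure probability below $1/(2n)$, and let $\mathbb F=\mathbb F_{\ell^d}$. Then $|\mathbb F|\ge2n^{c+1}$, so the estimate for $Q$ stands. The inverses in $\mathbb F_\ell$ are tabulated in time $O(n)$ by the recursion $i^{-1}=-\lfloor\ell/i\rfloor(\ell\bmod i)^{-1}$. After that, inverting an element of $\mathbb F$ means solving a linear system of constant size over $\mathbb F_\ell$.

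Dictionary keys have $O(\log n)$ bits. A directly addressed table with lazy initialization~\cite[Exercise~2.12]{AHU} therefore gives constant time per operation. It has polynomially many addresses, of which $O(n)$ are touched. The total time is $O(n)$, and the error probability is at most $1/n$.

(b) This follows from Proposition~\ref{prop:det}.

(c) Membership in $\mathsf P$ follows from Proposition~\ref{prop:det}. For hardness we reduce from the evaluation of monotone Boolean circuits, which is $\mathsf P$-complete~\cite{Go}. Similar encodings of gates are used for isomorphism problems, see~\cite{LM}. To each gate we assign a pair of terms that are equivalent exactly when the gate is true. True inputs get $(a,a)$ and false ones get $(a,aa)$.

Let the inputs of a gate have the pairs $(u_1,v_1)$ and $(u_2,v_2)$. Take two new letters $b,c$, and write $[x,y]=bxcyb$ and $x^\omega=\ov xx$. A conjunction gets the pair $([u_1,u_2],[v_1,v_2])$. A disjunction gets the pair
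\[
[u_1,u_2]^\omega[u_1,v_2]^\omega[v_1,v_2]^\omega,\qquad
[u_1,u_2]^\omega[v_1,u_2]^\omega[v_1,v_2]^\omega .
\]
For a true conjunction the two terms are clearly equivalent. For a true disjunction both are equivalent to $[u_1,u_2]^\omega[v_1,v_2]^\omega$, since $x^\omega$ is idempotent.

Let the gate be false. Using a direct product, choose an evaluation $\varphi$ in a finite semigroup that separates the pair of every false input. Consider the regular language of words having a factor $bxcyb$ in which $x,y$ avoid $b,c$ and satisfy $\varphi(x)=\varphi(u_1)$ and $\varphi(y)=\varphi(w)$. Here $w=u_2$ for a conjunction and $w=v_2$ for a disjunction. For large factorials $k$, this language contains the word $s^{(k)}$ for the first term $s$ of the pair, but not for the second. By $(*)$, the terms are not equivalent. Each gate adds $O(1)$ members to the circuit, and the construction needs only logarithmic space.
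\end{proof}

\begin{thebibliography}{99}
\bibitem{AHU} A.~V. Aho, J.~E. Hopcroft, J.~D. Ullman, \emph{The Design and Analysis of Computer Algorithms}, Addison-Wesley, 1974.
\bibitem{ACZ} J. Almeida, J.~C. Costa, M. Zeitoun, McCammond's normal forms for free aperiodic semigroups revisited, \emph{LMS J. Comput. Math.} 18 (2015), 130--147.
\bibitem{AZ} J. Almeida, M. Zeitoun, An automata-theoretic approach to the word problem for $\omega$-terms over $\mathsf R$, \emph{Theoret. Comput. Sci.} 370 (2007), 131--169.
\bibitem{Costa} J.~C. Costa, Canonical forms for free $\kappa$-semigroups, \emph{Discrete Math. Theor. Comput. Sci.} 16(1) (2014), 159--178.
\bibitem{Go} L.~M. Goldschlager, The monotone and planar circuit value problems are log space complete for P, \emph{SIGACT News} 9(2) (1977), 25--29.
\bibitem{GS} S.~J. van Gool, B. Steinberg, Pro-aperiodic monoids via saturated models, arXiv:1609.07736.
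\bibitem{HK} M. Huschenbett, M. Kufleitner, Ehrenfeucht--Fra\"\i ss\'e games on omega-terms, \emph{Proc. STACS 2014}; arXiv:1310.3195.
\bibitem{Jez} A. Je\.z, Faster fully compressed pattern matching by recompression, \emph{ACM Trans. Algorithms} 11(3) (2015); arXiv:1111.3244.
\bibitem{KR} R.~M. Karp, M.~O. Rabin, Efficient randomized pattern-matching algorithms, \emph{IBM J. Res. Develop.} 31 (1987), 249--260.
\bibitem{LM} M. Lohrey, C. Mathissen, Isomorphism of regular trees and words, \emph{Inform. and Comput.} 224 (2013), 71--105.
\bibitem{McC} J. McCammond, Normal forms for free aperiodic semigroups, \emph{Internat. J. Algebra Comput.} 11 (2001), 581--625.
\bibitem{Mi} I. Mikhailova, A proof of Zhil'tsov's theorem on decidability of equational theory of epigroups, \emph{Discrete Math. Theor. Comput. Sci.} 17(3) (2016), 179--202.
\bibitem{MRS} A. Myasnikov, V. Remeslennikov, D. Serbin, Regular free length functions on Lyndon's free $\mathbb Z[t]$-group $F^{\mathbb Z[t]}$, \emph{Contemp. Math.} 378 (2005), 37--77.
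\bibitem{Pl} W. Plandowski, Testing equivalence of morphisms on context-free languages, \emph{Proc. ESA 1994}, LNCS 855, 460--470.
\bibitem{Sch} J.~T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, \emph{J. ACM} 27 (1980), 701--717.
\bibitem{Shevrin} L.~N. Shevrin, Epigroups, in \emph{Structural Theory of Automata, Semigroups, and Universal Algebra}, Springer, 2005, 331--380.
\bibitem{Zh} I.~Yu. Zhil'tsov, On epigroup identities, \emph{Doklady Math.} 62 (2000), 322--324.
\end{thebibliography}

\end{document}
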